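\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\def\R{\mathbb R}
\def\Z{\mathbb Z}

\begin{document}

\title[Uncertainty for POVM and large numbers]{The entropic uncertainty
  principle for POVM\\ from the law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give an elementary proof of Rumin's entropic uncertainty principle for
  a mixed state and two positive operator valued measures, in its full
  generality. It combines the triangle inequality in a Hilbert space with
  the weak law of large numbers. It does not use the Golden--Thompson
  inequality, operator convexity, interpolation or the monotonicity of
  relative entropy.
\end{abstract}

\keywords{entropy, POVM, uncertainty principle, typical sets}

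\maketitle

\section{Introduction and main result}
\label{sec:introduction}

Let $H$ be a Hilbert space with trace $\tau$, and let $\rho$ be a state on
it: $\rho \geq 0$ and $\tau(\rho)=1$. Its von Neumann entropy is $S(\rho) =
-\tau(\rho\ln\rho) \in [0,+\infty]$.

A measurement with outcomes in a measurable space $X$ is described by a
positive operator valued measure (POVM). This assigns an operator
$P(\Omega)\geq 0$ to each measurable $\Omega\subset X$, in a weakly
countably additive way and with $P(X)=1$. In the state $\rho$, the law of
the outcome is
$$
\nu_P^\rho(\Omega) = \tau(\rho P(\Omega))\,.
$$

For bounded positive operators $A$ and $B$ we write
$$
\tau(AB) = \tau(A^{1/2}BA^{1/2}) = \|B^{1/2}A^{1/2}\|_{HS}^2 \in
[0,+\infty]\,.
$$
This quantity is additive in $B$. It is symmetric, as one sees by taking
adjoints, and hence is additive in $A$ too. Given a second POVM $Q$ on a
space $Y$, the \emph{Liouville measure} of the pair is defined in
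\cite{Rumin} by
$$
\mu_{PQ}(\Omega\times\Omega') = \tau(P(\Omega)Q(\Omega'))\,.
$$
Only these values on rectangles will be needed.

Assume that $\mu_{PQ}\leq\mu_P\otimes\mu_Q$, where $\mu_P$ and $\mu_Q$ are
$\sigma$-finite measures on $X$ and $Y$. If $\mu_P(\Omega)=0$, then
$\tau(P(\Omega)) = \mu_{PQ}(\Omega\times Y)=0$, so that $P(\Omega)=0$.
Therefore $\nu_P^\rho$ has a density $\varrho_P$ with respect to $\mu_P$,
and likewise $\nu_Q^\rho = \varrho_Q\,\mu_Q$. The entropies of the two
measurements are
$$
S_P(\rho) = -\int_X \varrho_P\ln\varrho_P\,d\mu_P \quad\text{and}\quad
S_Q(\rho) = -\int_Y \varrho_Q\ln\varrho_Q\,d\mu_Q\,.
$$
Our purpose is to give a simple proof of the following result of Rumin.

\begin{thm}[{\cite[Thm.~1.1]{Rumin}}]
  \label{thm:1}
  Let $P$ and $Q$ be POVM on $H$ such that $\mu_{PQ}\leq\mu_P\otimes\mu_Q$,
  with $\mu_P$ and $\mu_Q$ $\sigma$-finite. Then
  \begin{equation}
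    \label{eq:main}
    S_P(\rho) + S_Q(\rho) \geq S(\rho)
  \end{equation}
  for every state $\rho$ such that the two integrals and their sum are
  defined in $[-\infty,+\infty]$.
\end{thm}

The proof is a count. On $n$ copies of the system, the two measurements
concentrate on sets of volumes about $e^{nS_P(\rho)}$ and $e^{nS_Q(\rho)}$,
while the state spreads over about $e^{nS(\rho)}$ orthonormal vectors. By
the triangle inequality, the number of orthonormal vectors localized in both
sets is at most a constant times the product of the volumes. The constant
disappears when $n\to\infty$. The complete argument is in
\S\ref{sec:proof}, which does not depend on \S\ref{sec:examples}.

\section{First examples and earlier work}
\label{sec:examples}

\subsection{Pair of bases}

Let $P$ and $Q$ be the measurements in two orthonormal bases $(u_i)$ and
$(v_j)$, with outcome probabilities $\alpha_i$ and $\beta_j$. Put $\kappa =
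\sup_{i,j}|\langle u_i,v_j\rangle|$. The hypothesis holds when $\mu_P$ and
$\mu_Q$ are $\kappa$ times the counting measure, and \eqref{eq:main} becomes
$$
-\sum_i\alpha_i\ln\alpha_i - \sum_j\beta_j\ln\beta_j \geq S(\rho) -
2\ln\kappa\,.
$$
This is the Maassen--Uffink inequality \cite{MU}, with the additional term
$S(\rho)$ found in \cite{BCCRR,FL1}.

\subsection{Fourier transform and phase space volumes}

For position and frequency on $L^2(\R^d)$, with Fourier kernel
$e^{-2i\pi\langle x,\xi\rangle}$, the Liouville measure is $dx\,d\xi$. In
this case \eqref{eq:main} is due to Frank and Lieb \cite{FL1}. Hall had
conjectured it on semiclassical grounds, reading the exponential of an
entropy as a volume; see \cite{Hall99} and \cite[\S2.2]{Hall18}. The proof
below may be viewed as a rigorous form of his picture, valid for all POVM.

\subsection{Earlier proofs}

Frank and Lieb combine the Gibbs variational principle with the
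Golden--Thompson inequality. To reach general POVM, Rumin adds Choi's
operator Jensen inequality \cite{Choi}, applied to the operator concave
function $\ln$. He also has to truncate the densities and to use
Golden--Thompson for a form sum of two unbounded logarithms. The extension
to conditional entropies in \cite{FL2} follows the same plan, with Lieb's
three-matrix inequality.

A second method \cite{CYZ,CCYZ} is based on the monotonicity of quantum
relative entropy. In the present setting one would apply it to $\rho$ and
$B=\int\varrho_Q\,dQ$ under the measurement $P$. Short proofs of
monotonicity are available, see \cite{NP} and the recent \cite{YG}. One
still has to handle $\ln B$, and to compare it with $\int\ln\varrho_Q\,dQ$
by Choi's inequality.

The argument given here needs none of these results, and treats continuous
or non-projective measurements in the same way as bases. Its ideas have
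classical sources. Lemma~\ref{lemma:local} is a variant of the
Hilbert--Schmidt argument of Donoho and Stark \cite{DS}; see \cite{Mal} for
a version for orthonormal families. Lemma~\ref{lemma:typical} is Shannon's
construction of typical sets \cite{Shannon}, whose analogue for the
eigenvalues of a state is due to Schumacher \cite{Schumacher}.

The closest precedents we know for the overall strategy are
\cite{BCCRR,TR}, where finite dimensional uncertainty relations are proved
for smooth min- and max-entropies and then transferred by a quantum
asymptotic equipartition theorem, and \cite{BS}, where the monotonicity of
relative entropy is derived from the law of large numbers through Stein's
lemma. The point of this note is that, for Theorem~\ref{thm:1}, the crude
estimate \eqref{eq:local} below can replace these intermediate theories.

\section{Proof of Theorem~\ref{thm:1} and related comments}
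\label{sec:proof}

We use the weak law of large numbers in the following form. If
$Z_1,Z_2,\dots$ are independent copies of a real random variable $Z$, whose
mean exists in $[-\infty,+\infty)$ and is smaller than $a\in\R$, then
\begin{equation}
  \label{eq:LLN}
  \mathrm{Prob}\,(Z_1+\dots+Z_n\leq na)\longrightarrow 1\,.
\end{equation}
The case of mean $-\infty$ reduces to the integrable one on replacing $Z$ by
$\max(Z,-M)$ with $M$ large. We need two lemmas.

\begin{lemma}[Localization]
  \label{lemma:local}
  Let $\sigma$ be a state with nonzero eigenvalues $s_i$, repeated according
  to multiplicity. For any operators $0\leq A,B\leq1$ and any $\lambda>0$,
  \begin{equation}
    \label{eq:local}
    \frac13\sum_{s_i\leq\lambda}s_i \leq \tau(\sigma(1-A)) +
    \tau(\sigma(1-B)) + \lambda\,\tau(AB)\,.
  \end{equation}
\end{lemma}

\begin{proof}
  Split a unit vector $e$ as
  $$
  e = B^{1/2}(1-A^{1/2})e + (1-B^{1/2})e + B^{1/2}A^{1/2}e\,.
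  $$
  The norms of the three terms add up to at least $1$, so their squares add
  up to at least $1/3$. Since $\|B^{1/2}\|\leq1$ and $(1-\sqrt t)^2\leq1-t$
  on $[0,1]$, we get
  \begin{equation}
    \label{eq:vector}
    \frac13 \leq \langle(1-A)e,e\rangle + \langle(1-B)e,e\rangle + \langle
    A^{1/2}BA^{1/2}e,e\rangle\,.
  \end{equation}
  Apply this to orthonormal eigenvectors $e_i$ of $\sigma$, multiply by
  $s_i$, and sum over the $i$ with $s_i\leq\lambda$. All terms are
  nonnegative, so the three sums on the right are bounded by the three terms
  on the right of \eqref{eq:local}.
\end{proof}

\begin{lemma}[Typical sets]
  \label{lemma:typical}
  Let $\nu=\varrho\,\mu$ be a probability measure on a $\sigma$-finite space
  $(X,\mu)$. Suppose that $-\int\ln\varrho\,d\nu$ is defined and smaller
  than $a\in\R$. Then there are disjoint sets $X_m\subset X$, $m\in\Z$, of
  finite $\mu$-measure, and finite sets $I_n\subset\Z^n$, such that
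  $E_n=\bigcup_{k\in I_n}X_{k_1}\times\dots\times X_{k_n}$ satisfies
  $$
  \nu^{\otimes n}(E_n)\longrightarrow1 \quad\text{and}\quad \mu^{\otimes
    n}(E_n)\leq e^{na}\,.
  $$
\end{lemma}

\begin{proof}
  We may restrict to the set $\{0<\varrho<\infty\}$, which carries $\nu$.
  Choose $\delta>0$ with $\delta-\int\ln\varrho\,d\nu<a$, and let $Z$ be
  $-\ln\varrho$ rounded up to a multiple of $\delta$. Then $\int Z\,d\nu<a$
  and $\varrho\geq e^{-Z}$. In particular the level sets
  $X_m=\{Z=m\delta\}$ have finite $\mu$-measure. Let
  $$
  T_n=\{x\in X^n \mid Z(x_1)+\dots+Z(x_n)\leq na\}\,.
  $$
  By \eqref{eq:LLN}, $\nu^{\otimes n}(T_n)\to1$. On $T_n$ the probability
  density $\varrho(x_1)\cdots\varrho(x_n)$ is at least $e^{-na}$, whence
  $\mu^{\otimes n}(T_n)\leq e^{na}$. Finally $T_n$ is a countable union of
  boxes $X_{k_1}\times\dots\times X_{k_n}$. Form $E_n$ by keeping finitely
  many of them, with a loss of probability at most $1/n$.
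\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
  There is nothing to prove if the left side of \eqref{eq:main} is
  $+\infty$. Otherwise neither of its terms is $+\infty$, and it suffices to
  show that $a+b\geq c$ for all real numbers
  $$
  a>S_P(\rho)\,,\qquad b>S_Q(\rho)\,,\qquad c<S(\rho)\,.
  $$

  Lemma~\ref{lemma:typical} gives sets $X_m,I_n,E_n$ for
  $(\nu_P^\rho,\mu_P,a)$, and sets $Y_m,J_n,F_n$ for
  $(\nu_Q^\rho,\mu_Q,b)$. On $H^{\otimes n}$ consider the finite sums
  $$
  A_n=\sum_{k\in I_n}P(X_{k_1})\otimes\dots\otimes P(X_{k_n})\,,\qquad
  B_n=\sum_{l\in J_n}Q(Y_{l_1})\otimes\dots\otimes Q(Y_{l_n})\,.
  $$
  For $N$ large we have $0\leq A_n\leq\bigl(\sum_{|m|\leq
    N}P(X_m)\bigr)^{\otimes n}\leq1$, and similarly $0\leq B_n\leq1$. As the
  trace is multiplicative on tensor products,
  \begin{equation}
    \label{eq:concentration}
    \tau(\rho^{\otimes n}A_n)=(\nu_P^\rho)^{\otimes n}(E_n)\longrightarrow1\,,
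    \qquad
    \tau(\rho^{\otimes n}B_n)=(\nu_Q^\rho)^{\otimes n}(F_n)\longrightarrow1\,,
  \end{equation}
  and, by the hypothesis on the Liouville measure,
  \begin{equation}
    \label{eq:volume}
    \tau(A_nB_n)=\sum_{k\in I_n}\sum_{l\in J_n}\prod_{j=1}^n
    \tau\bigl(P(X_{k_j})Q(Y_{l_j})\bigr)
    \leq\mu_P^{\otimes n}(E_n)\,\mu_Q^{\otimes n}(F_n)\leq e^{n(a+b)}\,.
  \end{equation}

  Let $p_i$ be the nonzero eigenvalues of $\rho$. Those of $\rho^{\otimes
    n}$ are the products $p_{i_1}\cdots p_{i_n}$. When $i$ is drawn with
  probability $p_i$, the variable $\ln p_i$ has mean $-S(\rho)<-c$. Hence,
  by \eqref{eq:LLN}, the eigenvalues of $\rho^{\otimes n}$ not exceeding
  $e^{-nc}$ have sum $1-o(1)$.

  Now apply Lemma~\ref{lemma:local} to $\rho^{\otimes n}$, $A_n$, $B_n$ and
  $\lambda=e^{-nc}$. With \eqref{eq:concentration} and \eqref{eq:volume} it
  gives
  $$
  \frac13-o(1)\leq e^{n(a+b-c)}\qquad\text{as } n\to\infty\,.
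  $$
  Therefore $a+b\geq c$.
\end{proof}

\textbf{Infinite entropies.} No finiteness of $S(\rho)$ was assumed, and no
lower bound on $S_P(\rho)$ or $S_Q(\rho)$. The inequality $a+b\geq c$ shows
that all three entropies are finite as soon as $S_P(\rho)$ and $S_Q(\rho)$
are defined and different from $+\infty$.

\smallskip

\textbf{Sharpness.} The factor $1/3$ in \eqref{eq:local} plays no role: any
positive constant independent of the Hilbert space would yield the same
sharp inequality. On the other hand, an asymptotic argument of this kind
does not by itself describe the cases of equality.

\section{Application to other Schatten norms}
\label{sec:Schatten}

The proof uses so little about the trace that it applies to every Schatten
norm $\|\cdot\|_q$.

\begin{prop}
  \label{prop:Schatten}
  Let $1\leq q\leq\infty$, and let $\mu_P$, $\mu_Q$ be $\sigma$-finite
  measures such that
  $$
  \|P(\Omega)^{1/2}Q(\Omega')P(\Omega)^{1/2}\|_q\leq
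  \mu_P(\Omega)\,\mu_Q(\Omega')
  $$
  for all $\Omega$, $\Omega'$ of finite measure. Then the densities
  $\varrho_P$, $\varrho_Q$ exist, and
  $$
  S_P(\rho)+S_Q(\rho)\geq S(\rho)/q
  $$
  whenever the left side is defined. The right side is read as $0$ if
  $q=\infty$.
\end{prop}

\begin{proof}
  If $\mu_P(\Omega)=0$, letting $\Omega'$ increase to $Y$ gives
  $P(\Omega)=0$. The quantity $\|A^{1/2}BA^{1/2}\|_q$ is symmetric in $A$
  and $B$, so the same holds for $Q$, and both densities exist. This
  quantity is also subadditive in $B$, hence in $A$, and multiplicative on
  tensor products. Thus \eqref{eq:volume} becomes
  $$
  \|A_n^{1/2}B_nA_n^{1/2}\|_q\leq e^{n(a+b)}\,.
  $$
  When summing \eqref{eq:vector}, put $T=A^{1/2}BA^{1/2}$. For $q<\infty$,
  H\"older's inequality gives
  $$
  \sum_{s_i\leq\lambda}s_i\langle Te_i,e_i\rangle\leq
  \Bigl(\sum_{s_i\leq\lambda}s_i\langle Te_i,e_i\rangle^q\Bigr)^{1/q}\leq
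  \lambda^{1/q}\|T\|_q\,,
  $$
  and the resulting bound is obvious for $q=\infty$. So \eqref{eq:local}
  holds with last term $\lambda^{1/q}\|T\|_q$, and the proof of
  Theorem~\ref{thm:1} ends with $a+b\geq c/q$.
\end{proof}

The case $q=1$ is Theorem~\ref{thm:1}. For $q=\infty$ and finite partitions
of unity $(P_i)$, $(Q_j)$, one may take for $\mu_P$ and $\mu_Q$ the counting
measure multiplied by $\max_{i,j}\|P_i^{1/2}Q_j^{1/2}\|$. This recovers the
state-independent bound of Krishna and Parthasarathy \cite{KP}.

\end{document}
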